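\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newcommand{\defn}[1]{\emph{\textbf{#1}}}
\newcommand{\E}{\mathbb{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Stochastic Generalized Sorting by Replaying a Tournament}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{stochastic generalized sorting}, $n$ elements must be sorted using only the comparisons allowed by a known graph. The graph joins every two elements that are consecutive in the hidden order, and it joins each other pair independently with probability $p$. Kuszmaul and Narayanan (FOCS 2021) proved that $O(n\log(np))$ comparisons suffice in expectation, by maintaining and periodically rebuilding a hierarchy of vertex sets.

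We give a short, self-contained proof of their theorem using a different algorithm. It shuffles the edges once, and finds each successive element by replaying a knockout tournament in that order and then holding a playoff. The analysis consists of one tail estimate and two first-moment calculations. The algorithm is always correct, runs in polynomial time, and does not need to know $p$. We also give a short proof of the matching lower bound, valid for all $p\ge 3/n$.
\end{abstract}

\section{Introduction}\label{sec:intro}

One of the oldest ways to sort is to hold a knockout tournament, remove the winner, and play again, reusing the results of old matches \cite[Section 5.2.3]{knuth}. This paper shows that a version of this method remains optimal when a random set of matches is forbidden.

\paragraph{Generalized sorting.}
We are given a graph $G=(V,E)$ whose vertices have a hidden order $x_1\prec x_2\prec\cdots\prec x_n$. A \defn{query} to an edge reveals which endpoint is smaller, and the task is to find the order with few queries. Every pair $(x_i,x_{i+1})$ is promised to be an edge, so the task can always be completed. Huang, Kannan, and Khanna \cite{hkk} considered two settings:
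\begin{itemize}
\item \textbf{The worst case.} Nothing else is assumed about $G$. Here they used $\tilde O(n^{3/2})$ queries.
\item \textbf{The stochastic case.} Each nonconsecutive pair is an edge independently with probability $p$. Here they used $\tilde O(\min\{n/p^2,\,n^{3/2}\sqrt p\})$ queries.
\end{itemize}

Kuszmaul and Narayanan \cite{kn} settled the stochastic case with an algorithm that never errs and makes $O(n\log(np))$ queries in expectation. Their algorithm covers $E$ by overlapping random samples and uses these to place the vertices in nested levels. The levels are updated after each discovery and rebuilt on a schedule. The analysis bounds the size of every level with high probability, and must track how the levels and samples depend on one another. To our knowledge, this has remained the only proof of the bound over the full range of $p$.

\paragraph{This paper.}
We give a simpler proof of the theorem of \cite{kn}. For every $p\in(0,1]$, our algorithm always finds the true order and makes $O(n+n\log(1+np))$ queries in expectation (Theorem~\ref{thm:main}). This is $O(n\log(np))$ when $np\ge2$, and $O(n)$ otherwise.

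The algorithm has no levels to update or rebuild. From one discovery to the next, it remembers only a random order of the edges and the answers to past queries. The analysis needs no high-probability bounds on the sizes of sets, and no separate treatment of dense graphs. Whenever it uses independence, the reason is that the events concern disjoint sets of vertex pairs.

Several ideas come from \cite{kn}. We follow that paper in discovering the vertices in increasing order, in filtering them with random edges, and in taking as candidates the neighbors of the last discovered vertex that pass the filter. We also follow it in testing the candidates first against the vertices that got furthest, and our ``sure edges'' play the role of its anchor sets. What is new is the filter, a tournament replayed from scratch, and the way its queries are counted.

\paragraph{Other related work.}
Jiang, Wang, Zhang, and Zhang \cite{jwzz} gave a conceptually simpler stochastic algorithm than that of \cite{kn}. It extends to partial orders, but loses polylogarithmic factors in $n$. Their graph search skips a vertex once it has been hit $\Theta(\log n)$ times, which resembles our rule of dropping a vertex after a constant number of losses. Fixing one random order so that a greedy process changes little under deletions is a familiar idea in dynamic algorithms; see, for example, \cite{chk}.

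For worst-case graphs, \cite{kn} obtained $\tilde O(\sqrt{n|E|})$ queries, and Behnezhad and Ferrante \cite{bf} obtained $\tilde O(n^{4/3})$. Daliri and Mackey \cite{dm} recently reached $O(n\log n)$, refining an $O(n\log^4 n)$ bound that they credit to Khanna, Putterman, and Song. Their theorem implies the stochastic bound when $np\ge n^{\Omega(1)}$, but not when $np=n^{o(1)}$. Its proof builds a multistage predictor of edge directions, using log-concavity and uniform convergence results, and then repairs the predictions by the method of Lu, Ren, Sun, and Zhang \cite{lrsz}. We use none of these results.

\subsection{Roadmap}
Section~\ref{sec:overview} gives the intuition. Section~\ref{sec:main} contains the algorithm and the entire proof of the upper bound. Section~\ref{sec:lower} proves the matching lower bound, and Appendix~\ref{sec:code} gives pseudocode.

\section{Technical Overview}\label{sec:overview}

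This section is informal, and nothing later depends on it.

\paragraph{The tournament.}
Give each edge a random time in $(0,1)$, and play the edges as matches in order of time. The larger endpoint loses, and a vertex leaves after $100$ losses. A vertex of rank $r$ has about $d_r=1+pr$ smaller neighbors, so it is unlikely to leave much before time $1/d_r$.

The same fact shows that it is unlikely to stay much longer. Each smaller vertex, of rank $u$ say, stays for time about $K/d_u$, where the constant $K$ is large because we allow many losses. During its stay it meets our vertex with probability about $Kp/d_u$. Summing over the $u$ with $K/d_u\le t$, we expect about $K\ln(td_r)$ such meetings by time $t$. The chance of avoiding almost all of them is a large negative power of $td_r$.

\paragraph{Why replaying is cheap.}
Now remove the minimum and replay. The minimum has an edge to the vertex of rank $r$ before time $1/d_r$ with probability about $p/d_r$, and $\sum_r p/d_r\le\ln(1+np)$. This is the source of the logarithm. A changed match can of course change later matches. We avoid following such chains by bounding each departure time by a simpler quantity, which can increase only if the removed vertex is a neighbor.

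\paragraph{Why the winner is easy to identify.}
About $1/p$ vertices survive, and only $O(1)$ of them are adjacent to the previous winner. A false candidate is refuted by its immediate predecessor. The two have almost the same rank, so the predecessor should be among the last to leave. We therefore search for it in reverse order of departure, which costs $O(1)$ expected queries.

\section{Stochastic Generalized Sorting}\label{sec:main}

\subsection{Algorithm Design}

The algorithm, \textsc{ReplaySort}, begins by giving each edge $f$ an independent uniform \defn{time} $\tau(f)\in(0,1)$. The times never change. All answers are stored, so an edge is paid for only the first time it is queried. When an edge is queried, we say that its larger endpoint \defn{loses} to the smaller one.

There are $n$ rounds, numbered $\ell=0,\ldots,n-1$. At the start of round $\ell$, the vertices $x_1,\ldots,x_\ell$ are known, and $R$ denotes the set of remaining vertices. The round has two steps.

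\paragraph{The tournament.}
Every vertex of $R$ starts with no losses. Scan the edges inside $R$ in order of time, and query each edge whose endpoints both have fewer than $100$ losses so far in this tournament. Let $T_v$ be the time of the $100$th loss of $v$. If there is no such loss, set $T_v=1$ and call $v$ a \defn{survivor}.

\paragraph{The playoff.}
The \defn{candidates} are the survivors adjacent to $x_\ell$, or all survivors if $\ell=0$. List the vertices $w\in R$ in nonincreasing order of $T_w$. While more than one candidate remains, give the next vertex $w$ on the list a \defn{turn}: query all edges between $w$ and the remaining candidates, and discard the candidates that lose to $w$. Output the last candidate as $x_{\ell+1}$.

\medskip
Each round examines each edge $O(1)$ times, so the running time is polynomial. Only the relative order of the times matters, so a random permutation of $E$ can be used in their place. We have not tried to optimize any constants.

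\subsection{Algorithm Correctness}

\begin{proposition}\label{prop:correct}
Round $\ell$ always outputs $x_{\ell+1}$.
\end{proposition}
\begin{proof}
By induction, $R=\{x_{\ell+1},\ldots,x_n\}$. The vertex $x_{\ell+1}$ never loses in this round, and it is adjacent to $x_\ell$ if $\ell\ge1$. So it becomes a candidate and stays one. Any other candidate $x_i$ is discarded at the latest during the turn of $x_{i-1}\in R$.
\end{proof}

\subsection{Analyzing the Query Complexity}

Fix the true order. Call a pair of vertices \defn{stochastic} if they are not consecutive in this order. The other pairs account for at most $n-1$ queries, so we count only stochastic ones. Set $\tau(f)=\infty$ for each pair $f\notin E$. Over the joint randomness of the graph and the algorithm, the times of all pairs are then independent. For $t\in[0,1]$, the probability that $\tau(f)<t$ is $pt$ if $f$ is stochastic, and $t$ otherwise.

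By Proposition~\ref{prop:correct}, the set $R$ in a given round is not random. When discussing a round, we name the vertices of $R$ by their ranks $1,2,\ldots,|R|$, and we write $d_v=1+pv$. Comparison with an integral gives
\begin{equation}\label{eq:sums}
\sum_{v=1}^n\frac{p}{d_v}\le\ln(1+np)
\qquad\text{and}\qquad
\sum_{v=1}^n\frac{p}{d_v^2}\le1.
\end{equation}

We bound $T_v$ by two quantities that do not refer to the course of the tournament. An \defn{in-edge} of $v$ is an edge $(u,v)$ with $u\in R$ and $u<v$.
\begin{itemize}
\item Let $a_v$ be the time of the $100$th earliest in-edge of $v$, or $1$ if there are fewer than $100$.
\item Call an in-edge $(u,v)$ \defn{sure} if $\tau(u,v)<a_u$. Let $b_v$ be the time of the $100$th earliest sure in-edge of $v$, or $1$ if there are fewer than $100$.
\end{itemize}
A vertex loses only along its in-edges, so $a_v\le T_v$. Hence, when a sure edge $(u,v)$ is scanned, $u$ has fewer than $100$ losses, and $v$ loses unless it already has $100$. Thus
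\begin{equation}\label{eq:sandwich}
a_v\le T_v\le b_v.
\end{equation}
All three quantities depend only on the times of pairs inside $R$. Our first lemma places them near $1/d_v$.

\begin{lemma}\label{lem:tail}
Fix a round, and condition on any value of $\tau(f)$ for any one pair $f$. For all $v\in R$ and $t\in(0,1]$,
\[
\Pr[a_v<t]\le(td_v)^8
\qquad\text{and}\qquad
\Pr[b_v\ge t]=O\big((td_v)^{-8}\big),
\]
where the implied constant is absolute.
\end{lemma}
\begin{proof}
Excluding $f$, the expected number of in-edges of $v$ with time less than $t$ is at most $td_v$. If $a_v<t$, there are at least $99$ of them. A union bound over sets of $99$ pairs gives
\begin{equation}\label{eq:a}
\Pr[a_v<t]\le\frac{(td_v)^{99}}{99!}.
\end{equation}
This proves the first bound, which is trivial if $td_v>1$.

For the second bound we may assume that $td_v>33$. Let $U$ be the set of $u<v$ with $d_u\ge32/t$ and $(u,v)\ne f$. For $u\in U$, let $B_u$ be the event that
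\[
\tau(u,v)<32/d_u\le a_u.
\]
This event depends only on the pair $(u,v)$ and the pairs $(w,u)$ with $w<u$. These sets of pairs are disjoint for different $u$, so the events $B_u$ are independent. By \eqref{eq:a} applied to $u$, and since $99!>33^{99}$,
\[
\Pr[B_u]\ge\frac{32p}{d_u}\left(1-\frac{32^{99}}{99!}\right)\ge\frac{16p}{d_u}.
\]
The first $u$ with $d_u\ge32/t$ has $d_u\le33/t$, and every $u$ satisfies $\ln(d_{u+1}/d_u)\le p/d_u\le1$. Telescoping, and allowing for one term lost to $f$, we get
\[
\sum_{u\in U}\frac{p}{d_u}\ge\ln(td_v/33)-1.
\]

Let $X$ count the events $B_u$ that occur. Each gives $v$ a sure in-edge with time less than $t$, so $b_v\ge t$ implies $X<100$. By Markov's inequality,
\[
\Pr[b_v\ge t]\le2^{100}\,\E[2^{-X}]
=2^{100}\prod_{u\in U}\Big(1-\frac{\Pr[B_u]}2\Big)
\le2^{100}\exp\Big(-8\sum_{u\in U}\frac p{d_u}\Big)
=O\big((td_v)^{-8}\big).\qedhere
\]
\end{proof}

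We now apply this estimate to each of the two steps of the algorithm.

\begin{lemma}\label{lem:tournament}
The expected number of distinct stochastic edges queried in all the tournaments together is $O(n+n\log(1+np))$.
\end{lemma}
\begin{proof}
In a given round, call an in-edge $(u,v)$ of $v$ \defn{early} if $\tau(u,v)\le b_v$. By \eqref{eq:sandwich}, the tournament queries only early edges. We count each stochastic pair in the first round in which it is early.

In round $0$, we condition on $\tau(u,v)=t$ and apply Lemma~\ref{lem:tail}. A stochastic pair $(u,v)$ with $u<v$ is early with probability
\[
\int_0^1 O\big(\min\{1,(td_v)^{-8}\}\big)\cdot p\,dt=O(p/d_v).
\]
There are fewer than $v\le d_v/p$ choices of $u$ for each $v$, so this round contributes $O(n)$.

Now suppose that $(u,v)$ has time $t$ and is first early in round $\ell\ge1$. Then $v$ had at least $100$ sure in-edges with time less than $t$ in round $\ell-1$, and it has fewer than $100$ in round $\ell$. Removing $x_\ell$ cannot decrease $a_w$ for any remaining vertex $w$, so the only sure in-edge that $v$ can have lost is $(x_\ell,v)$. Therefore, in the notation of round $\ell$,
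\[
\tau(x_\ell,v)<t\qquad\text{and}\qquad b_v\ge t.
\]
Since $v>u\ge1$, the pair $(x_\ell,v)$ is stochastic, and the first event has probability $pt$. This pair is not inside $R$, so its time is independent of $\tau(u,v)$ and $b_v$ jointly. By Lemma~\ref{lem:tail}, a stochastic pair $(u,v)$ is thus first early in round $\ell$ with probability at most
\[
\int_0^1 pt\cdot O\big(\min\{1,(td_v)^{-8}\}\big)\cdot p\,dt=O(p^2/d_v^2).
\]
Summing over $u<v$ gives $O(p/d_v)$. By \eqref{eq:sums}, each round $\ell\ge1$ contributes $O(\log(1+np))$.
\end{proof}

\begin{lemma}\label{lem:playoff}
The expected number of stochastic edges queried in all the playoffs together is $O(n)$.
\end{lemma}
\begin{proof}
Fix a round, and suppose that an edge $f$ is queried during the turn of $w$. At least two candidates remain when this turn begins, so one of them, $v\ge2$, satisfies $f\in\{(w,v),(w,1)\}$. The predecessor $v-1$ has not had an earlier turn, since otherwise $v$ would have been discarded. So the event
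\[
F_{v,w}=\{T_v=1\text{ and }T_{v-1}\le T_w\}
\]
occurs. If $\ell\ge1$, then $(x_\ell,v)\in E$ as well.

We take a union bound over these witnesses. Fix $v\ge2$, $w\in R$, and a stochastic pair $f\in\{(w,v),(w,1)\}$, and condition on $\tau(f)$. With $t=(d_vd_w)^{-1/2}$, Lemma~\ref{lem:tail} and \eqref{eq:sandwich} give
\begin{align*}
\Pr[T_v=1]&\le\Pr[b_v\ge1]=O(d_v^{-8}),\\
\Pr[T_{v-1}\le T_w]&\le\Pr[a_{v-1}<t]+\Pr[b_w\ge t]=O(d_v^4/d_w^4).
\end{align*}
The conditional probability of $F_{v,w}$ is at most each of these bounds, and hence at most their geometric mean $O(d_v^{-2}d_w^{-2})$. Removing the conditioning,
\[
\Pr[f\in E\text{ and }F_{v,w}]=O\big(p\,d_v^{-2}d_w^{-2}\big).
\]
By \eqref{eq:sums}, the sum over $w$ and the at most two choices of $f$ is $O(d_v^{-2})$. So round $0$ contributes $O(n)$. In a round $\ell\ge1$, the further event $(x_\ell,v)\in E$ has probability $p$ and is independent of all times inside $R$. Such a round therefore contributes $O(\sum_v p/d_v^2)=O(1)$.
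\end{proof}

Proposition~\ref{prop:correct} and Lemmas~\ref{lem:tournament} and~\ref{lem:playoff}, together with the $n-1$ consecutive pairs, prove the main theorem.

\begin{theorem}\label{thm:main}
For every $p\in(0,1]$ and every true order, \textsc{ReplaySort} always returns the true order and makes $O(n+n\log(1+np))$ queries in expectation. In particular, it makes $O(n\log(np))$ expected queries whenever $np\ge2$.
\end{theorem}

\section{A Matching Lower Bound}\label{sec:lower}

Kuszmaul and Narayanan \cite{kn} also proved that $\Omega(n\log(np))$ queries are necessary when $np\ge\ln n+\ln\ln n+\omega(1)$. They observed that all Hamiltonian paths of $G$ are equally likely to be the true order, and counted these paths with a theorem of Glebov and Krivelevich \cite{gk}. We keep their observation, but replace the count by the standard comparison of a planted model with its unplanted version. This also covers smaller $p$.

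\begin{theorem}\label{thm:lower}
Let $np\ge3$, and let the true order be uniformly random. An algorithm that finds the true order with probability at least $2/3$ makes $\Omega(n\log(np))$ queries in expectation.
\end{theorem}
\begin{proof}
Let $Q$ be the expected number of queries, and stop the algorithm if it tries to make more than $3Q$. By Markov's inequality, it still succeeds with probability at least $1/3$. Fix its random choices so that this remains true. On each input graph $H$, it now has at most $2^{3Q}$ possible outputs.

Let $\mu(H)$ be the probability of $H$ under the ordinary random graph $G(n,p)$. For an order $\sigma$, the probability that $G=H$ and that $\sigma$ is the true order equals $\mu(H)/(n!\,p^{n-1})$ if $\sigma$ is a Hamiltonian path of $H$, and $0$ otherwise. Summing over all $H$ and the possible outputs on $H$ gives
\[
\frac13\le\frac{2^{3Q}}{n!\,p^{n-1}}.
\]
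Since $n!\ge n(n/e)^{n-1}$ and $n\ge3$, it follows that $3Q\ge(n-1)\log_2(np/e)=\Omega(n\log(np))$.
\end{proof}

\appendix

\section{Pseudocode}\label{sec:code}

Algorithm~\ref{alg:replay} is the whole of \textsc{ReplaySort}. The function $\textsc{Loser}(u,v)$ returns the larger endpoint of the edge $(u,v)$. It makes a new query only if the answer is not already stored.

\begin{algorithm}[H]
\caption{\textsc{ReplaySort}$(V,E)$}\label{alg:replay}
\begin{algorithmic}[1]
\State Draw an independent uniform $\tau(f)\in(0,1)$ for each $f\in E$, and set $R\gets V$
\For{$\ell=0$ to $n-1$}
  \State $\mathrm{losses}[v]\gets0$ and $T_v\gets1$ for all $v\in R$
  \For{each edge $(u,v)$ inside $R$, in increasing order of $\tau$} \Comment{Tournament}
    \If{$\mathrm{losses}[u]<100$ and $\mathrm{losses}[v]<100$}
      \State $z\gets\textsc{Loser}(u,v)$, and increase $\mathrm{losses}[z]$ by $1$
      \If{$\mathrm{losses}[z]=100$}
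        \State $T_z\gets\tau(u,v)$
      \EndIf
    \EndIf
  \EndFor
  \State $C\gets\{v\in R: T_v=1,\text{ and either }\ell=0\text{ or }(x_\ell,v)\in E\}$
  \For{each $w\in R$, in nonincreasing order of $T_w$} \Comment{Playoff}
    \If{$|C|>1$}
      \State $C\gets C\setminus\{v\in C:(w,v)\in E\text{ and }\textsc{Loser}(w,v)=v\}$
    \EndIf
  \EndFor
  \State Let $x_{\ell+1}$ be the only element of $C$, and remove it from $R$
\EndFor
\State \Return $x_1,\ldots,x_n$
\end{algorithmic}
\end{algorithm}

\end{document}
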